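\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,esint,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\IvK}{\mathcal{I}^{\theta}_{\rm vK}}
\newcommand{\md}{\,\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\step}[1]{\par\smallskip\noindent\underline{Step #1}\par\nopagebreak\noindent}

\title{The cap-to-cylinder transition\\ of pre-strained multilayered discs}
\author{Claude}
\date{Autonomous unpublished manuscript}

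\begin{document}
\maketitle

\begin{abstract}
A thin multilayer bends into a cap if the misfit between its layers is small and rolls up into a cylinder if it is large. We prove that, for a circular plate, the global minimisers of the von K\'arm\'an energy leave the first regime through a sharp phase transition of second order. We allow for isotropic layers with arbitrary Young's moduli, an arbitrary isotropic misfit profile, and equal or nearly equal Poisson ratios in $[0,1/2]$. Up to a critical misfit the minimiser is unique and radially symmetric. For every larger misfit no minimiser is radially symmetric. At the critical value a single circle of minimisers branches off, and the principal curvatures split according to a square root law. The main step is to show that the symmetric equilibrium is the global minimiser whenever it is linearly stable.
\end{abstract}

\tableofcontents

\section{Introduction}

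A plate whose layers prefer different lengths relieves the misfit by curving. For a small misfit the linear formulae of Stoney \cite{Stoney} and Timoshenko \cite{Timoshenko} apply, and a free disc becomes a spherical cap. A cap cannot be formed without stretching, however. As the misfit grows, the disc gives up its rotational symmetry and approaches a cylinder. Mansfield \cite{Mansfield} described this instability by means of explicit solutions for a plate of lenticular section. For plates of constant thickness no such solutions are available, and the literature relies on trial functions, finite element computations and experiments, see, e.g., \cite{SalamonMasters,FinotSuresh,Freund,SeffenMcMahon,Pezzulla}.

The relevant plate theories have been derived rigorously from three-dimensional elasticity. Building on Friesecke, James and M\"uller \cite{FJM}, Schmidt \cite{Schmidt} treated multilayers in the Kirchhoff regime, where the optimal shapes are cylinders. Lewicka, Mahadevan and Pakzad \cite{LMP} obtained von K\'arm\'an theories for pre-strained plates. In order to explain why both caps and cylinders are observed, de Benito Delgado and Schmidt \cite{dBS1} derived a hierarchy of theories for multilayers. Its critical member depends on a parameter $\theta>0$ measuring the strength of the misfit, and in the simplest case it reads
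\begin{equation}\label{eq:proto}
 \IvK(u,v)=\frac\theta2\int_\omega\big|\nabla_s u+\tfrac12\nabla v\otimes\nabla v\big|^2\md x+\frac1{24}\int_\omega|\nabla^2v-I|^2\md x .
\end{equation}
In \cite{dBS2} the same authors prove that for small $\theta$ the minimisers form a unique branch issuing from a spherical cap, and that they converge to cylinders as $\theta\to\infty$. Their computations, and the later ones of Bartels, Schmidt and Tscherner \cite{BST}, indicate an abrupt loss of symmetry at an intermediate value of $\theta$. To our knowledge it has remained open whether there is a single critical value, and whether the minimiser changes continuously there or jumps to a distant state.

We answer these questions for the disc. There is a number $\theta_c$ such that the minimiser is unique and radial for $\theta\le\theta_c$, while no minimiser is radial for $\theta>\theta_c$. The value $\theta_c$ is exactly the point at which the radial equilibrium becomes linearly unstable, and the transition is a supercritical pitchfork of global minimisers.

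The transition takes place at moderate loads, where the radial state is not explicit and is far from having constant curvature. Thus neither perturbation from $\theta=0$ nor a comparison of scaling laws, as used for indented cones in \cite{COT}, can locate it. Our starting point is the classical fact from duality theory, see Gao \cite{Gao}, that an equilibrium of a von K\'arm\'an plate is a global minimiser if a certain stress-dependent quadratic form $\cA$ is non-negative. This form is smaller than the second variation, so the criterion cannot be expected to reach the threshold of stability. We show that, as long as the radial state is stable, $\cA$ can be negative only in the angular mode $2$, and only slightly so. A perturbation in this mode creates a radial Gau{\ss} curvature which costs stretching energy, and this cost dominates all interactions with other modes, at every amplitude. The constants matter here. They are all explicit and can be checked by hand.

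\subsection*{Outline}

In Section \ref{sec:setting} we reduce the energy to a functional of the deflection alone, and in Section \ref{sec:main} we state the results. Section \ref{sec:radial} describes the radial equilibrium and Section \ref{sec:second} its second variation. Section \ref{sec:global} shows that stability implies global minimality. The proofs of the main results are completed in Section \ref{sec:transition}. Section \ref{sec:clamped} contains the inequalities for clamped functions which are used along the way.

\subsection*{Notation}

Throughout, $\omega$ is the unit disc, $\fint$ is the average over $\omega$, $z=x_1+ix_2=re^{i\varphi}$ and $t=r^2$. A prime is a derivative in $t$, and $\int$ without a domain is the integral over $t\in(0,1)$. Monotonicity is meant in the weak sense. By Chebyshev's inequality we mean that a weighted mean of the product of an increasing and a decreasing function is at most the product of their means.

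The trace-free part of a symmetric matrix $F$ is $F^\circ$. We set
\[ N(v)=\det\nabla^2v,\qquad [v,w]=\cof\nabla^2v:\nabla^2w , \]
so that $N(v+w)=N(v)+[v,w]+N(w)$. On $W^{-2,2}(\omega)$ we use the Hilbert norm
\[ \|g\|_*=\sup\Big\{\fint g\chi:\ \chi\in W^{2,2}_0(\omega),\ \fint(\Delta\chi)^2\le1\Big\}, \]
with scalar product $(\cdot,\cdot)_*$. For $n\ge0$, the \emph{mode} $g_n$ of a function $g$ is its projection onto functions of the form $g^{c}(r)\cos n\varphi+g^{s}(r)\sin n\varphi$. Different modes are orthogonal for every rotation invariant quadratic form.

\section{The setting}\label{sec:setting}

The von K\'arm\'an energy of a multilayer \cite{dBS1} is
\[
 \IvK(u,v)=\frac12\int_\omega\int_{-1/2}^{1/2}Q_2\Big(x_3,\sqrt\theta\big(\nabla_su+\tfrac12\nabla v\otimes\nabla v\big)-x_3\nabla^2v+\check B(x_3)\Big)\md x_3\md x
\]
for $u\in W^{1,2}(\omega;\mathbb R^2)$ and $v\in W^{2,2}(\omega)$. There are no boundary conditions. A disc of radius $R$ is reduced to $\omega$ by replacing $\theta$ with $\theta R^4$.

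\begin{assumption}\label{ass}\
\begin{enumerate}[a)]
\item $Q_2(x_3,\cdot)$ depends only on the symmetric part of its argument, and for symmetric $F$ it equals $K(x_3)(\tr F)^2+2G(x_3)|F^\circ|^2$. Here $K,G\in L^\infty$, $\operatorname{ess\,inf}G>0$ and $G\le K\le3G$.
\item The symmetric part of $\check B(x_3)$ is $\beta(x_3)I$ with $\beta\in L^\infty$, and the number $\beta_1$ defined below is not zero.
\end{enumerate}
\end{assumption}

The condition $G\le K\le 3G$ says that the Poisson ratio $(K-G)/(K+G)$ of each layer lies in $[0,1/2]$. Integrating over $x_3\in(-\frac12,\frac12)$, let
\[ K_0=\int K\md x_3,\qquad s_K=\frac1{K_0}\int x_3K\md x_3,\qquad K_2=\int(x_3-s_K)^2K\md x_3, \]
define $G_0,s_G,G_2$ in the same way, and put
\[ \beta_0=\frac1{K_0}\int K\beta\md x_3,\qquad \beta_1=\frac1{K_2}\int(x_3-s_K)K\beta\md x_3 . \]
The stretching and bending stiffnesses are $\mathsf S=4K_0G_0/(K_0+G_0)$ and $\mathsf D=K_2+G_2$. Only three combinations of these constants will matter:
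\begin{equation}\label{eq:parameters}
 \mu=\frac{2G_2}{\mathsf D},\qquad \lambda=|\beta_1|\sqrt{\frac{\mathsf S\theta}{\mathsf D}},\qquad c=\operatorname{sgn}(\beta_1)\,\frac{s_K-s_G}2\sqrt{\frac{\mathsf S}{\mathsf D}} .
\end{equation}
Since $K_2=\min_s\int(x_3-s)^2K\md x_3$, and likewise for $G_2$, we have $G_2\le K_2\le3G_2$. Hence $\mu\in[\frac12,1]$, and $1-\mu$ is the effective Poisson ratio. The coupling constant $c$ vanishes if all layers have the same Poisson ratio, and also if $K$ and $G$ are even.

Let $V$ be $W^{2,2}(\omega)$ modulo affine functions. It is a Hilbert space with respect to the bending energy
\begin{equation}\label{eq:B}
 \cB(w)=\fint\tfrac12(\Delta w)^2-\mu N(w)\ \ge\ \frac\mu2\fint|\nabla^2w|^2 .
\end{equation}
On $V$ we define
\[ \cE_\lambda(v)=\cB\big(v-\tfrac\lambda2|x|^2\big)+\tfrac12\|N(v)+c\Delta^2v\|_*^2 . \]

\begin{lemma}\label{lem:reduction}
Up to an additive constant, $\min_u\IvK(u,\frac{\beta_1}\lambda v)=\pi\mathsf D\beta_1^2\lambda^{-2}\cE_\lambda(v)$. The optimal $u$ is unique up to infinitesimal rigid motions, and $\cE_\lambda$ attains its minimum.
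\end{lemma}

\begin{proof}
Carrying out the integration in $x_3$ we find, up to a constant,
\[ \IvK(u,v)=\frac12\int_\omega K_0(\tr E)^2+2G_0|E^\circ|^2\md x+\pi\mathsf D\,\cB\big(v-\tfrac{\beta_1}2|x|^2\big), \]
where
\[ E=\sqrt\theta\big(\nabla_su+\tfrac12\nabla v\otimes\nabla v\big)-s_G\nabla^2v+\big(\beta_0-\tfrac12(s_K-s_G)\Delta v\big)I . \]
The symmetric $L^2$ fields orthogonal to all $\nabla_su$ are exactly the fields $\cof\nabla^2\chi$ with $\chi\in W^{2,2}_0(\omega)$: extend by zero and take the Airy potential. For such $\chi$ we have $\fint|(\nabla^2\chi)^\circ|^2=\frac12\fint(\Delta\chi)^2$. By Korn's inequality and duality, the minimum of the first term over $u$ is therefore
\[ \sup_\chi\int_\omega E:\cof\nabla^2\chi-\frac{(\Delta\chi)^2}{2\mathsf S}\md x=\frac{\pi\mathsf S}2\Big\|\sqrt\theta N(v)+\tfrac12(s_K-s_G)\Delta^2v\Big\|_*^2 . \]
Rescaling $v$ gives the formula. The identity $\fint\chi N(v)=-\frac12\fint\cof\nabla^2\chi:\nabla v\otimes\nabla v$ and the compactness of $W^{1,2}\subset L^4$ show that $N$ maps weakly convergent sequences in $V$ to strongly convergent ones in $W^{-2,2}$. So the direct method applies.
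\end{proof}

We measure the loss of symmetry by the complex number
\[ a(v)=\fint\tfrac12(\partial_{11}v-\partial_{22}v)-i\,\partial_{12}v . \]
The eigenvalues of the mean curvature tensor $\fint\nabla^2v$ differ by $2|a(v)|$. Thus $a$ vanishes for radial functions, but not for cylinders.

\section{Main results}\label{sec:main}

For $\mu\in[\frac12,1]$ we abbreviate
\[ m_-=\Big(\frac1\mu+\frac{11}{40}\Big)^{-1},\qquad m_+=\Big(\frac1\mu+\frac2{15}\Big)^{-1},\qquad \Phi(m)=m\Big(1+\frac m{2-\mu}\Big)^2 . \]

\begin{theorem}[Sharp transition]\label{thm:main}
Let $\mu\in[\frac12,1]$ and $c=0$. For every $\lambda>0$ the functional $\cE_\lambda$ has exactly one radial critical point $v_\lambda$, and this function is smooth and uniformly convex. There is a number $\lambda_c>0$, satisfying $192\,\Phi(m_-)\le\lambda_c^2\le412\,\Phi(m_+)$, with the following properties.
\begin{enumerate}[a)]
\item If $\lambda\le\lambda_c$, then $v_\lambda$ is the only minimiser of $\cE_\lambda$.
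\item If $\lambda>\lambda_c$, then the second variation of $\cE_\lambda$ at $v_\lambda$ takes negative values. In particular no minimiser, local or global, is radial.
\item There are $\delta,k_1,k_2>0$ such that for $\lambda_c<\lambda<\lambda_c+\delta$ the minimisers of $\cE_\lambda$ are exactly the rotations of one function $v_\lambda^*$. It is even in $x_1$ and in $x_2$, it converges to $v_{\lambda_c}$ in $V$ as $\lambda\downarrow\lambda_c$, and
\begin{align*}
 |a(v^*_\lambda)|^2&=k_1(\lambda-\lambda_c)+O\big((\lambda-\lambda_c)^2\big),\\
 \min\cE_\lambda&=\cE_\lambda(v_\lambda)-k_2(\lambda-\lambda_c)^2+O\big((\lambda-\lambda_c)^3\big).
\end{align*}
\end{enumerate}
\end{theorem}

The function $\lambda\mapsto\cE_\lambda(v_\lambda)$ is analytic. So the minimal energy is $C^1$ near $\lambda_c$, and its second derivative jumps at $\lambda_c$. The transition persists when the Poisson ratios of the layers differ slightly.

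\begin{theorem}[Unequal Poisson ratios]\label{thm:coupled}
There is $c_0>0$ such that for all $\mu\in[\frac12,1]$ and $|c|\le c_0$ there is $\lambda_c=\lambda_c(\mu,c)>0$ with the following properties. For $\lambda\le\lambda_c$ the minimiser $v_\lambda$ of $\cE_\lambda$ is unique and radial. For $\lambda>\lambda_c$ no minimiser is radial. The branch $v_\lambda$ of radial critical points continues analytically across $\lambda_c$, and statement c) of Theorem \ref{thm:main} holds.
\end{theorem}

Let $\theta_c$ correspond to $\lambda_c$ by \eqref{eq:parameters}. In \cite[Theorem 1 and Lemma 1]{dBS1} it is shown, under Assumption 1 of that paper, that the three-dimensional energies
\[ \mathcal I^h_\theta(y)=\frac1{\theta h^4}\int_{\omega\times(-1/2,1/2)}W_0\big(x_3,\nabla_hy\,(I+h^2\sqrt\theta B^h)\big)\md x \]
$\Gamma$-converge to $\IvK$ as the thickness $h$ tends to $0$. Moreover, sequences of bounded energy are precompact after suitable rigid motions, and their deflections $v^h=(\sqrt\theta h)^{-1}\int y_3^h\md x_3$ then converge in $W^{1,2}(\omega)$ along subsequences. Since limits of almost minimisers minimise $\IvK$, our theorems have the following immediate consequence.

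\begin{corollary}
In this situation suppose that Assumption \ref{ass} holds with $|c|\le c_0$, and let $\mathcal I^h_\theta(y^h)-\inf\mathcal I^h_\theta\to0$. Consider the $v^h$ in $W^{1,2}(\omega)$ modulo affine functions. If $\theta\le\theta_c$, the whole sequence converges to $\beta_1v_\lambda/\lambda$. If $\theta>\theta_c$, its distance from the radial functions is bounded below by a positive constant for small $h$.
\end{corollary}

\begin{remark}
As $\lambda\to\infty$, the rescaled minimisers approach cylinders by \cite{dBS2}. We do not prove that they are unique up to rotation for all $\lambda>\lambda_c$, and our $c_0$ is not explicit.
\end{remark}

\noindent\emph{Example.} The functional \eqref{eq:proto} corresponds to $K=G=\frac12$ and $\beta(x_3)=x_3$. Then $\mu=1$, $c=0$ and $\lambda^2=12\theta$, and Theorem \ref{thm:main} gives $39<\theta_c<108$. The numerical value $\theta\approx86$ of \cite{dBS2}, as quoted in \cite[Section 5.2]{BST}, lies in this range.

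\medskip
Until the proof of Theorem \ref{thm:coupled} we assume $c=0$.

\section{The radially symmetric state}\label{sec:radial}

Let $v$ be a critical point of $\cE_\lambda$. Its Airy function is the solution $\phi\in W^{2,2}_0(\omega)$ of $\Delta^2\phi=N(v)$. We introduce the quadratic forms
\[ \cP(w)=-\fint\phi N(w),\qquad \cA=\cB-\cP,\qquad \cH(w)=\cA(w)+\tfrac12\|[v,w]\|_*^2 . \]
When $\cE_\lambda(v+w)$ is expanded, the terms linear in $w$ cancel. This leaves the exact identity
\begin{equation}\label{eq:identity}
 \cE_\lambda(v+w)-\cE_\lambda(v)=\cA(w)+\tfrac12\big\|[v,w]+N(w)\big\|_*^2 .
\end{equation}
In particular $2\cH$ is the second variation. We call $v$ \emph{stable} if $\cH\ge0$.

If $v$ is radial we write $\nabla v=\kappa(t)x$. The eigenvalues of $\nabla^2v$ are $\kappa$ and $\kappa+2t\kappa'$, and
\begin{equation}\label{eq:radial-forms}
 \cB(v)=(2-\mu)\kappa(1)^2+2\int t^2\kappa'^2,\qquad N(v)=(t\kappa^2)' .
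\end{equation}
In this case $\phi$ is radial too, and we put $p=-\phi'$ and $q=-p'$.

\begin{lemma}\label{lem:radial}
For every $\lambda\ge0$ there is exactly one radial critical point $v_\lambda$. It depends analytically on $\lambda$. The functions $\kappa,p,q$ are smooth on $[0,1]$ and satisfy
\begin{gather}
 2t^2\kappa'=\int_0^ts\,p\,\kappa\md s,\qquad 16t^2q=\int_0^ts\,\kappa^2\md s,\qquad p=\int_t^1q\md s,\label{eq:ode}\\
 (2-\mu)(\kappa(1)-\lambda)+2\kappa'(1)=0.\label{eq:bc}
\end{gather}
For $\lambda>0$, both $\kappa$ and $q$ are positive and increasing. In particular $v_\lambda$ is uniformly convex.
\end{lemma}

\begin{proof}
The functional has a minimiser among radial functions. This is a critical point, because the first variation at a radial function only sees the mode $0$ of the test function. Every critical point solves the von K\'arm\'an equations $\Delta^2v=-[\phi,v]$, $\Delta^2\phi=N(v)$, and is smooth in $\omega$ by elliptic regularity. If it is radial, these equations read $2(t^2\kappa')'=tp\kappa$ and $16(t^2q)'=t\kappa^2$, with $p(1)=0$ and the natural boundary condition \eqref{eq:bc}. This gives \eqref{eq:ode} and smoothness up to $t=1$. In particular $p\ge0$. For radial $w$ with $\nabla w=k(t)x$ it follows that
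\begin{equation}\label{eq:P0}
 -\cP(w)=\int tpk^2\ge0 .
\end{equation}
By \eqref{eq:identity}, every radial critical point is thus the strict minimiser among radial functions. So there is only one. It is non-degenerate in the radial class, and the implicit function theorem gives analyticity.

Replacing $\kappa$ by $|\kappa|$ does not increase the energy, by \eqref{eq:radial-forms}. Hence $\kappa\ge0$, and $\kappa'\ge0$ by \eqref{eq:ode}. If $\kappa(0)=0$, then $\kappa\equiv0$ by Gronwall's lemma, and $\lambda=0$. Finally, $q(t)=\frac1{16}\int_0^1s\kappa(st)^2\md s$ is increasing.
\end{proof}

From now on $\phi,\cP,\cA,\cH$ refer to $v=v_\lambda$ with $\lambda>0$. We measure the stress by
\[ m=\fint\phi,\qquad M=\Big(\fint(\Delta\phi)^2\Big)^{1/2}, \]
and we write $\langle g\rangle$ for the mean of $g(t)$ with respect to the weight $t(1-t)\kappa^2$. From \eqref{eq:ode}, by Fubini's theorem and integration by parts,
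\begin{gather}
 m=\int tp=\frac1{32}\int t(1-t)\kappa^2,\qquad M^2=\int tp\kappa^2=16\int t^2q^2,\label{eq:mM}\\
 \int t^2q=2m,\qquad\int t^3q=m\langle1+t\rangle,\qquad\int t^4q=\tfrac23m\langle1+t+t^2\rangle.\label{eq:moments}
\end{gather}

\begin{lemma}\label{lem:shape}
We always have $\kappa'\le m(\frac32-t)\kappa$. If $m\le1$, then moreover
\begin{gather*}
 \int t^3q\le1.6\,m,\qquad\int t^4q\le1.33\,m,\qquad q(1)\le8.1\,m,\qquad M^2\le204\,m^2,\\
 \langle2-t\rangle\ge\tfrac{59}{42},\qquad\langle(1-t)(4-t)\rangle\ge1.42,\qquad192\,\Phi(m)\le\lambda^2\le412\,\Phi(m).
\end{gather*}
\end{lemma}

\begin{proof}
The quotient $p/(1-t)$ is the mean of $q$ over $(t,1)$, so it is increasing. Then $\int_0^tsp\md s\big/\int_0^ts(1-s)\md s$ is increasing as well, and it equals $6m$ at $t=1$. Hence
\begin{equation}\label{eq:cumulative}
 \int_0^tsp\md s\le m(3t^2-2t^3).
\end{equation}
The first claim follows from \eqref{eq:ode} and the monotonicity of $\kappa$.

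Let $m\le1$. Since $(\frac32-t)(1+2t)\le2$, the function $\kappa/(1+2t)$ is decreasing. By Chebyshev's inequality, $\langle g\rangle\le\langle g\rangle_1$ for increasing $g$, where $\langle\cdot\rangle_1$ is the mean for the weight $t(1-t)(1+2t)^2$. This weight has mass $\frac7{10}$, and $\langle t\rangle_1=\frac{25}{42}$, $\langle t^2\rangle_1=\frac{39}{98}$. The bounds on the two moments of $q$ and on the two means follow.

Let $q_1=\frac{20}7m(\frac12+\frac43t+t^2)$. This is the function which \eqref{eq:ode} produces from a multiple of $1+2t$ in place of $\kappa$, normalised by $\int t^2q_1=2m$. The quotient $q/q_1$ is decreasing, and $\int t^2(q-q_1)=0$. So $q-q_1$ changes sign at most once, from positive to negative, and $q(1)\le q_1(1)<8.1\,m$. Since $q+q_1$ is increasing, we also get $\int t^2(q^2-q_1^2)\le0$. Hence
\[ M^2\le16\int t^2q_1^2=16\cdot\frac{400}{49}\cdot\frac{131}{84}\,m^2<204\,m^2 . \]

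Inserting $\frac13(1+2t)\kappa(1)\le\kappa\le\kappa(1)$ in \eqref{eq:mM} gives $192m\le\kappa(1)^2\le412m$. The upper bound for $\lambda$ follows from \eqref{eq:bc} and $2\kappa'(1)\le m\kappa(1)$. For the lower bound, the Cauchy--Schwarz inequality and \eqref{eq:moments} give $M^2\ge192m^2$. Since $2\kappa(1)\kappa'(1)=\kappa(1)\int tp\kappa\ge M^2$, we obtain
\[ \lambda\ge\kappa(1)+\frac{192m^2}{(2-\mu)\kappa(1)} . \]
The right hand side is increasing in $\kappa(1)$ for $\kappa(1)^2\ge192m$, which proves the claim.
\end{proof}

\section{The second variation}\label{sec:second}

A function of mode $n\ge1$ has the form $w=\re(z^nf(t))$. Each of our quadratic forms is the sum of the contributions of $\re f$ and $\operatorname{Im}f$, and smooth $f$ are dense. In estimating these forms we may therefore take $f$ real and smooth. Then $\Delta w=4((n+1)f'+tf'')\re z^n$, and
\[ \frac1\pi\int_{|x|^2<t}N(w)\md x=\frac1{2\pi}\int_0^{2\pi}\nabla w\wedge\partial_\varphi\nabla w\md\varphi=2t^{n+1}f'^2-n(n-1)(t^nf^2)' . \]
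Integration by parts yields
\begin{align}
 \cB(w)&=\mu(n-1)\big(nf(1)+f'(1)\big)^2+(4-\mu)(n+1)f'(1)^2+4\int t^{n+2}f''^2,\label{eq:Bn}\\
 \cP(w)&=n(n-1)\int qt^nf^2-2\int pt^{n+1}f'^2 .\label{eq:Pn}
\end{align}
The functional $a$ only sees the mode $2$. For $n=2$ we have $a(w)=2f(1)+f'(1)$, and a computation in polar coordinates gives
\begin{equation}\label{eq:bracket}
 [v_\lambda,w]=4\big(\kappa(3f'+tf'')-\kappa'(f-tf')\big)\re z^2 .
\end{equation}

We first show that stability limits the stress.

\begin{proposition}\label{prop:unstable}
If $v_\lambda$ is stable, then $m<m_+$.
\end{proposition}

\begin{proof}
\step{1: Trial functions}
For $b\ge0$ let $\psi_b=(\frac{1+b}2-\frac{bt}3)\re z^2$. By \eqref{eq:Bn}, \eqref{eq:Pn}, \eqref{eq:moments} and $\int pt^3=\frac14\int qt^4$,
\[ \cB(\psi_b)=\mu+\frac{4-\mu}3b^2,\qquad\cP(\psi_b)=m\Big(1+\frac{2b}3\langle2-t\rangle+\frac{b^2}9\langle(1-t)(4-t)\rangle\Big). \]
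By \eqref{eq:bracket} and Lemma \ref{lem:shape} we have $[v_\lambda,\psi_b]=-\Xi\re z^2$ with
\[ 0\le\Xi=4b\kappa+2(1+b)\kappa'\le\big(4b+(1+b)m(3-2t)\big)\kappa . \]
We claim that
\begin{equation}\label{eq:T}
 \tfrac12\|[v_\lambda,\psi_b]\|_*^2\le mT(b,m),\qquad T(b,m)=\frac{\big(4b+2(1+b)m\big)^2+\frac17(1+b)^2m^2}{216}.
\end{equation}
By Lemma \ref{lem:dual}a), the left hand side is at most $\frac1{1536}\int t^2(1-t)^2\Xi^2$. The weight $t^2(1-t)^2$ has mean $\frac12$ and variance $\frac1{28}$. So Chebyshev's inequality bounds this by $\frac{216}{1536}T\int t^2(1-t)^2\kappa^2$. For every $s\in[0,1]$,
\[ \int_s^1t(1-t)\big(\tfrac29-t(1-t)\big)\md t=\frac{(1-s)^2}{30}\Big(\frac{1+2s}9-3s^2(1-2s)\Big)\ge0, \]
because $s^2(1-2s)\le\frac1{27}$. As $\kappa^2$ is increasing, it follows that $\int t^2(1-t)^2\kappa^2\le\frac29\cdot32m$. This proves \eqref{eq:T}.

\step{2: The range $m\ge1$}
If $m>\frac32$, take $b=0$. The second inequality of Lemma \ref{lem:dual}a) gives $\|2\kappa'\re z^2\|_*^2\le\frac23m$. Hence $\cH(\psi_0)\le\mu-\frac23m<0$.

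If $1\le m\le\frac32$, take $b=\frac13$. Since $\langle2-t\rangle\ge1$,
\[ \cH(\psi_b)\le\tfrac{10}9-m\big(\tfrac{11}9-T(\tfrac13,m)\big). \]
The right hand side is convex in $m$. It is negative at both endpoints, since $T(\frac13,1)<0.08$ and $T(\frac13,\frac32)<0.14$.

\step{3: The range $m_+\le m\le1$}
Take $b=\frac38\mu$. By Lemma \ref{lem:shape},
\[ \cH(\psi_b)\le\mu\Big(1+\frac{3\mu(4-\mu)}{64}\Big)-m\big(1+0.351\mu+0.022\mu^2-T(b,m)\big). \]
The right hand side is decreasing in $m\le1$, since $\partial_m(mT)\le3T<1$. So we may put $m=m_+$. We have $(1+b)m_+\le\frac{11}8\cdot\frac{15}{17}\mu$, and therefore $T(b,m_+)\le0.073\mu^2$. Moreover,
\[ \frac\mu{m_+}\Big(1+\frac{3\mu(4-\mu)}{64}\Big)=\Big(1+\frac{2\mu}{15}\Big)\Big(1+\frac{3\mu(4-\mu)}{64}\Big)\le1+0.321\mu-0.021\mu^2-0.006\mu^3 . \]
Thus $\cH(\psi_b)\le-m_+\big(0.03\mu(1-\mu)+0.006\mu^3\big)<0$.
\end{proof}

In the remaining range of stresses, $\cA$ is almost non-negative. Note that $m_+\le\min\{\mu,\frac{15}{17}\}$, and set
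\[ \epsilon=\tfrac{17}{120}m_+\le\tfrac18,\qquad\text{so that}\qquad m_+/m_-=1+\epsilon . \]

\begin{lemma}\label{lem:modes}
Let $m\le m_+$, and let $w$ be of mode $n$.
\begin{enumerate}[a)]
\item We have $\cP(w)\le0$ for $n=0,1$, $\cP(w)\le0.77\,\cB(w)$ for $n=3$, and $\cP(w)\le0.56\,\cB(w)$ for $n\ge4$.
\item For $n=2$ we have $\cP(w)\le\frac m{m_-}\cB(w)\le(1+\epsilon)\cB(w)$. If in addition $a(w)=0$, then $\cP(w)\le0.32\,\cB(w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) The cases $n=0,1$ follow from \eqref{eq:P0} and \eqref{eq:Pn}. For $n\ge2$, Taylor's formula reads
\begin{equation}\label{eq:taylor}
 f(t)=\frac{nf(1)+f'(1)}n-\Big(1+\frac1n-t\Big)f'(1)+\int_t^1(s-t)f''(s)\md s .
\end{equation}
By \eqref{eq:Bn} and the Cauchy--Schwarz inequality, $f^2\le\Gamma_n\,\cB(w)$ with the decreasing function
\[ \Gamma_n(t)=\frac1{\mu n^2(n-1)}+\frac{(1+\frac1n-t)^2}{3(n+1)}+\frac14\int_t^1\frac{(s-t)^2}{s^{n+2}}\md s . \]
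As $q$ is increasing, Chebyshev's inequality for the weight $t^n$ and an elementary integration give
\begin{equation}\label{eq:trace}
 n(n-1)\int qt^n\Gamma_n\le\Big(\frac1{\mu n}+\eta_n\Big)\int qt^n,\qquad\eta_n=\frac14+\frac{n^2-7n-12}{6n(n+2)(n+3)} .
\end{equation}
Here $\eta_2=\frac{19}{120}$, $\eta_3=\frac{37}{180}$, $\eta_4=\frac{19}{84}$, and $\eta_n\le\frac4{15}$ for $n\ge5$. Hence, for $n\ge 5$, both factors on the right of the inequality are at most their values for $n=4$. For $n=3,4$ the product $m_+(\frac1{\mu n}+\eta_n)$ is largest at $\mu=1$, where it equals $\frac{97}{204}$ and $\frac{50}{119}$, respectively. The claim follows from Lemma \ref{lem:shape}, since $1.6\cdot\frac{97}{204}<0.77$ and $1.33\cdot\frac{50}{119}<0.56$.

b) Write \eqref{eq:taylor} as $f=f_0+f_1$ with
\[ f_0=\frac a2+b\Big(\frac12-\frac t3\Big),\qquad f_1=\int_t^1(s-t)f''(s)\md s, \]
where $a=a(w)$ and $b=-3f'(1)$. With $\xi^2=4\int t^4f''^2$ we have $\cB(w)\ge\mu a^2+b^2+\xi^2$. Replacing $a$, $b$ and $f''$ by their absolute values leaves this lower bound unchanged and replaces $f$ by a decreasing majorant of $|f|$. For the new $f$, Chebyshev's inequality gives
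\[ \cP(w)\le2\int qt^2f^2\le12m\int t^2f^2 . \]
We compute $12\int t^2f_0^2=(a+\frac b2)^2+\frac{b^2}{60}$. The Cauchy--Schwarz inequality gives $12\int t^2f_1^2\le\frac1{20}\xi^2$ and, after an application of Fubini's theorem,
\begin{align*}
 24\int t^2f_0f_1=\int t^4f''\big(a+b-\tfrac25bt\big)&\le\frac\xi{\sqrt{20}}\Big(\big(a+\tfrac23b\big)^2+\frac{b^2}{315}\Big)^{1/2}\\
 &\le\xi\,(0.224\,a+0.15\,b).
\end{align*}
With $\varrho^2=b^2+\xi^2$, the sum of the three terms satisfies
\begin{align*}
 12\int t^2f^2&\le\big(a+\tfrac b2+0.112\,\xi\big)^2+\tfrac1{60}b^2+0.038\,b\xi+0.0375\,\xi^2\\
 &\le\big(a+\sqrt{0.2626}\,\varrho\big)^2+0.05\,\varrho^2 .
\end{align*}
For $a=0$ this is at most $0.32\varrho^2$. In general it is at most $\ell(\mu a^2+\varrho^2)$ provided that
\[ \frac1{\mu\ell}+\frac{0.2626}{\ell-0.05}\le1 . \]
For $\ell=1/m_-=\frac1\mu+0.275$ this condition reads $0.0124\,\ell\ge0.01375$, which is true.
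\end{proof}

\section{Global minimality of stable caps}\label{sec:global}

Let $C_0=\sqrt{9/2048}$ be the constant of Lemma \ref{lem:dual}. We need two numerical facts: if $m\le m_+$, then
\begin{equation}\label{eq:numbers}
 \frac{12C_0^2M^2}{\mu^2}\,\frac\epsilon{(1+\epsilon)^2}\le0.83,\qquad\frac{9C_0M\epsilon}{4\mu}\le0.24 .
\end{equation}
To check them, use $M^2\le204m_+^2$ and put $\sigma=1/\mu\ge1$. The expressions
\[ \frac{m_+^2}{\mu^2}\frac\epsilon{(1+\epsilon)^2}=\frac{17}{120}\,\frac{\sigma^2}{(\sigma+\frac2{15})(\sigma+\frac{11}{40})^2},\qquad\frac{m_+\epsilon}\mu=\frac{17}{120}\,\frac\sigma{(\sigma+\frac2{15})^2} \]
are decreasing in $\sigma\ge1$. At $\sigma=1$ they equal $\frac{200}{2601}$ and $\frac{15}{136}$. This gives the bounds $0.828$ and $0.235$ in \eqref{eq:numbers}.

The next lemma provides the stretching cost which stabilises the cap.

\begin{lemma}\label{lem:cost}
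Let $w,\psi\in V$, $g=[v_\lambda,w]+N(\psi)$ and $X_1^2=-\cP(w_0)+\frac12\|g_0\|_*^2$. Then $\cP(\psi)\le\sqrt6\,MX_1$.
\end{lemma}

\begin{proof}
Since $\phi$ is radial, $\cP(\psi)=\fint\phi[v_\lambda,w_0]-\fint\phi g_0$. With $\nabla w_0=kx$, the first term is $2\int tp\kappa k$. By \eqref{eq:mM} and \eqref{eq:P0} it is at most $2M(-\cP(w_0))^{1/2}$. The second term is at most $M\|g_0\|_*$. Now apply the Cauchy--Schwarz inequality.
\end{proof}

\begin{proposition}\label{prop:global}
If $v_\lambda$ is stable, then it is the only minimiser of $\cE_\lambda$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:unstable} we have $m<m_+$. Suppose that $w\ne0$ and $\cE_\lambda(v_\lambda+w)\le\cE_\lambda(v_\lambda)$. Put $g=[v_\lambda,w]+N(w)$ and $\cB_n=\cB(w_n)$, let $X_1$ be as in Lemma \ref{lem:cost} with $\psi=w$, and set
\[ e=-\cA(w_2),\qquad X^2=\cA(w-w_2)+\tfrac12\|g_0\|_*^2,\qquad\tilde e=e-X^2 . \]
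Lemma \ref{lem:modes} and the identity \eqref{eq:identity} give
\begin{gather}
 X^2\ge X_1^2+\cB_0+\cB_1+0.23\,\cB_3+0.44\sum_{n\ge4}\cB_n,\label{eq:X}\\
 \tfrac12\|g_2\|_*^2\le\tilde e\le e\le\epsilon\cB_2 .\label{eq:e}
\end{gather}
In particular $\cB_2>0$, for otherwise $X=0$ and $w=0$.

\step{1: The radial mode}
We have $\cP(w_2)=\cB_2+e$ and $-\cP(w-w_2)\le\cA(w-w_2)\le X^2$. So Lemma \ref{lem:cost} yields
\begin{equation}\label{eq:step1}
 \cB_2+\tilde e\le\cP(w)\le\sqrt6\,MX_1 .
\end{equation}

\step{2: The mode $2$}
Stability gives $\|[v_\lambda,w_2]\|_*\ge\sqrt{2e}$. Since $g_2=[v_\lambda,w_2]+N(w)_2$, it follows from \eqref{eq:e} that $\|N(w)_2\|_*\ge\sqrt{2e}-\sqrt{2\tilde e}$. We multiply by $S=\frac12(\sqrt{2e}+\sqrt{2\tilde e})$ and obtain $X^2\le S\|N(w)_2\|_*$. The only contributions to $N(w)_2$ come from $\frac12[w_1,w_1]$ and from the brackets $[w_n,w_{n+2}]$, $n\ge0$. With $\zeta=C_0S/\mu$, Lemma \ref{lem:dual}b) therefore gives
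\begin{equation}\label{eq:step2}
 X^2\le\zeta\sqrt{\cB_2}\big(\sqrt{2\cB_0}+\sqrt{\cB_4}\big)+\zeta\Big(\tfrac12\cB_1+\sum_{n\ne0,2}\sqrt{\cB_n\cB_{n+2}}\Big).
\end{equation}

\step{3: Two bounds for $\zeta$}
Write $\tilde e=\tau^2\epsilon\cB_2$ with $\tau\in[0,1]$. By \eqref{eq:e},
\[ S\le\frac{1+\tau}2\sqrt{2\epsilon\cB_2},\qquad X^2\le(1-\tau^2)\epsilon\cB_2 . \]
Together with \eqref{eq:step1}, the second inequality gives $\cB_2\le6M^2\epsilon(1-\tau^2)$. Hence
\[ S^2\le3M^2\epsilon^2(1+\tau)^3(1-\tau)\le\tfrac{81}{16}M^2\epsilon^2, \]
and $\zeta\le0.24$ by \eqref{eq:numbers}.

Next, $\frac{1+\tau}2\le\frac{1+\epsilon\tau^2}{1+\epsilon}$, since this is equivalent to $(1-\tau)(1-\epsilon-2\epsilon\tau)\ge0$. Using \eqref{eq:step1} and \eqref{eq:numbers} once more, we get
\begin{equation}\label{eq:step3}
 \zeta^2\cB_2\le\frac{2C_0^2}{\mu^2}\,\frac\epsilon{(1+\epsilon)^2}\,(\cB_2+\tilde e)^2\le0.83\,X_1^2 .
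\end{equation}

\step{4: Conclusion}
In \eqref{eq:step2} we use $\sqrt{\cB_1\cB_3}\le\cB_1+\frac14\cB_3$ and $\sqrt{\cB_4\cB_6}\le\frac15\cB_4+\frac54\cB_6$, and we bound the other terms of the sum by arithmetic means. As $\zeta\le0.24$, the second summand in \eqref{eq:step2} is at most
\[ 0.36\,\cB_1+0.18\,\cB_3+0.05\,\cB_4+0.42\sum_{n\ge5}\cB_n . \]
For the first summand, Young's inequality and $\frac14(2+\frac1{0.39})<1.15$ give
\begin{equation}\label{eq:young}
 \zeta\sqrt{\cB_2}\big(\sqrt{2\cB_0}+\sqrt{\cB_4}\big)\le\cB_0+0.39\,\cB_4+1.15\,\zeta^2\cB_2 .
\end{equation}
Comparing with \eqref{eq:X} and using \eqref{eq:step3}, we arrive at
\[ X_1^2\le1.15\,\zeta^2\cB_2\le0.96\,X_1^2 . \]
So $X_1=0$. This contradicts \eqref{eq:step1} and $\cB_2>0$.
\end{proof}

\section{The transition}\label{sec:transition}

We now show that stability, once lost, is never regained. A dot denotes the derivative with respect to $\lambda$.

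\begin{lemma}\label{lem:crossing}
Let $m\le m_+$, and let $\psi=f(t)\re z^2\ne0$ satisfy $\cH(\psi)=0$. Then $\dot\cH(\psi)<0$.
\end{lemma}

\begin{proof}
\step{1: Monotonicity of the radial state}
The functions $\rho=\dot\kappa/\kappa$ and $\dot p$ are smooth on $[0,1]$, by elliptic regularity for the linearised equations. From the equations for $\kappa$ and $q$ we obtain
\begin{equation}\label{eq:linearised}
 2t^2\kappa^2\rho'=\int_0^ts\kappa^2\dot p\md s,\qquad 8t^2\dot q=\int_0^ts\kappa^2\rho\md s,\qquad\dot p=\int_t^1\dot q\md s .
\end{equation}
Consider a smooth solution of this linear system with $\rho(0)\ge0$, and let $d\ge0$ be the maximum of the negative part of $\dot p$. Since $\kappa$ is increasing, $\rho'\ge-d/4$, and so $\rho(s)\ge-ds/4$. Hence
\[ \dot p(t)=\frac18\int_0^1s\kappa^2\rho\,\Big(\frac1{\max\{s,t\}}-1\Big)\md s\ge-\frac d{32}\int_0^1s(1-s)\kappa^2\md s=-dm . \]
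As $m<1$, it follows that $d=0$. Thus $\dot p$, $\rho'$ and $\rho$ are non-negative.

This applies to the actual derivatives or to their negatives. Differentiating \eqref{eq:bc} gives $(2-\mu)\dot\kappa(1)+2\dot\kappa'(1)=2-\mu>0$, which excludes the second possibility and shows that $\rho\not\equiv0$. Therefore $\dot m=2m\langle\rho\rangle>0$, and $\dot q$ is increasing. So \eqref{eq:cumulative} holds for $\dot p$ and $\dot m$, and \eqref{eq:linearised} yields
\begin{equation}\label{eq:rho}
 0\le\rho'\le\dot m\big(\tfrac32-t\big),\qquad0\le\rho(1)-\rho\le\dot m(1-t).
\end{equation}
Since $\langle1-t\rangle\le\frac12$, we conclude that $\rho(1)\le\langle\rho\rangle+\frac12\dot m\le\dot m/m$.

\step{2: The derivative of $\cP$}
Normalise $\cB(\psi)=1$ and put $e=\frac12\|[v_\lambda,\psi]\|_*^2$. Then $\cP(\psi)=1+e$, and $e\le\frac18$ by Lemma \ref{lem:modes}. Let
\[ q^*=2\rho(1)q-\dot q,\qquad m^*=\tfrac12\int t^2q^*=2\rho(1)m-\dot m . \]
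By \eqref{eq:ode}, \eqref{eq:linearised} and \eqref{eq:rho} we have $0\le q^*\le2\dot mq$. The expression \eqref{eq:Pn} is linear in $q$, and $f^2\le\Gamma_2$. Hence
\[ 2\rho(1)\cP(\psi)-\dot\cP(\psi)\le2\int q^*t^2\Gamma_2\le4m^*\Gamma_2(1)+4\dot m\int qt^2\big(\Gamma_2-\Gamma_2(1)\big). \]
Here $4\Gamma_2(1)=\frac1\mu+\frac19\le\frac1m$. By \eqref{eq:trace}, the last term is at most $2m\dot m(\frac{19}{60}-\frac19)=\frac{37}{90}m\dot m$. Since $2\rho(1)=(\dot m+m^*)/m$ and $m\le\frac{15}{17}$, we obtain
\[ \dot\cP(\psi)\ge\frac{\dot m}m\Big(1+e-\frac{37}{90}m^2\Big)\ge\frac{\dot m}m\,(0.67+e). \]

\step{3: The derivative of the stretching term}
Let $\tilde v=\rho(1)v_\lambda-\dot v_\lambda$. Then $\nabla\tilde v=\kappa(\rho(1)-\rho)x$, which vanishes on $\partial\omega$. We integrate by parts, using $2(t^2\kappa')'=tp\kappa$. With \eqref{eq:rho} and $t(\frac32-t)^2\le\frac12$ this gives
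\[ \cB(\tilde v)\le\cA(\tilde v)=2\int t^2\kappa^2\rho'^2\le\dot m^2\int t\kappa^2=16q(1)\dot m^2\le130\,m\dot m^2 . \]
By Lemma \ref{lem:dual}b), and since $\sqrt{2e}\le\frac12$, $m\le\mu$ and $m\le\frac{15}{17}$,
\begin{align*}
 \big([v_\lambda,\psi],[\dot v_\lambda,\psi]\big)_*&=2e\rho(1)-\big([v_\lambda,\psi],[\tilde v,\psi]\big)_*\\
 &\le\frac{\dot m}m\Big(2e+\frac m\mu\,C_0\sqrt{65m}\Big)\le\frac{\dot m}m\,(2e+0.51).
\end{align*}
Subtracting the bound of Step 2, we get $\dot\cH(\psi)\le\frac{\dot m}m(e-0.16)<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The first assertion is Lemma \ref{lem:radial}.

\step{1: The threshold}
The function $\Lambda(\lambda)=\inf\{\cH(w):\cB(w)=1\}$ is continuous, and $\Lambda(0)=1$. By Proposition \ref{prop:unstable} and Lemma \ref{lem:shape}, $\Lambda(\lambda)<0$ if $\lambda^2>412\,\Phi(m_+)$. So $\Lambda$ has a zero $\lambda_0$.

At any zero $\lambda_0$ we have $m<m_+$. By Lemma \ref{lem:modes}, $\cH$ is then coercive on the kernel of $a$, and this remains true for $\lambda$ near $\lambda_0$. Hence
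\[ F_1(\lambda)=\min\{\cH(w):a(w)=1\} \]
is analytic near $\lambda_0$. By rotation invariance it has the same sign as $\Lambda(\lambda)$. The minimiser $\psi$ at $\lambda_0$ has the form $f(t)\re z^2$ with real $f$, and $\cH(\psi)=0$. Lemma \ref{lem:crossing} gives $\dot F_1(\lambda_0)=\dot\cH(\psi)<0$.

Thus $\Lambda$ passes from positive to negative values at each of its zeros, and so it has exactly one zero $\lambda_c$. Statement b) follows, and a) follows from Proposition \ref{prop:global}. At $\lambda_c$ we have $\cP(\psi)\ge\cB(\psi)$, so that $m_-\le m<m_+$ by Lemma \ref{lem:modes}b). Lemma \ref{lem:shape} now gives the bounds for $\lambda_c$.

\step{2: Lyapunov--Schmidt reduction}
By the implicit function theorem, for $(\lambda,\alpha)\in\mathbb R\times\mathbb C$ near $(\lambda_c,0)$ the restriction of $\cE_\lambda$ to $\{a=\alpha\}$ has exactly one critical point $v(\lambda,\alpha)$ near $v_{\lambda_c}$. This point depends analytically on the parameters, and $v(\lambda,0)=v_\lambda$. By uniqueness it is equivariant under rotations and reflections. In particular it is even in $x_1$ and $x_2$ for real $\alpha$, and its energy is an analytic function $F(\lambda,s)$ of $\lambda$ and $s=|\alpha|^2$:
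\[ F(\lambda,s)=\cE_\lambda(v_\lambda)+F_1(\lambda)s+F_2(\lambda)s^2+O(s^3). \]

We claim that $F_2(\lambda_c)>0$. For real $\alpha$ write
\[ v(\lambda_c,\alpha)=v_{\lambda_c}+\alpha\psi+\alpha^2w+O(\alpha^3). \]
The rotation by $\pi/2$ changes the sign of $\alpha$, so $w$ contains only the modes $0,4,8,\dots$. We insert this expansion in \eqref{eq:identity} and use that $\psi$ lies in the kernel of $\cH$. With $g=[v_{\lambda_c},w]+N(\psi)$ we obtain
\[ F_2(\lambda_c)=\cA(w)+\tfrac12\|g\|_*^2+\big([v_{\lambda_c},\psi],[\psi,w]\big)_* . \]
Let $X_1$ be as in Lemma \ref{lem:cost}, and put $e=\frac12\|[v_{\lambda_c},\psi]\|_*^2$ and $\zeta=C_0\sqrt{2e}/\mu$. Lemma \ref{lem:modes}, Lemma \ref{lem:dual}b) and Young's inequality, as in \eqref{eq:young}, give
\[ F_2(\lambda_c)\ge X_1^2-1.15\,\zeta^2\cB(\psi). \]
Since $\cP(\psi)=\cB(\psi)+e$ and $e\le\epsilon\cB(\psi)$, we have $e\,\cB(\psi)\le\epsilon(1+\epsilon)^{-2}\cP(\psi)^2$. By Lemma \ref{lem:cost} and \eqref{eq:numbers} it follows that $X_1>0$ and $\zeta^2\cB(\psi)\le0.83X_1^2$. This proves the claim.

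\step{3: The minimisers near $\lambda_c$}
Let $\lambda\to\lambda_c$. Minimisers of $\cE_\lambda$ are bounded in $V$, and their weak limits minimise $\cE_{\lambda_c}$. By a) they converge weakly to $v_{\lambda_c}$. The convergence is strong, because the bending energies converge. So for $\lambda$ near $\lambda_c$ every minimiser is some $v(\lambda,\alpha)$, and $|\alpha|^2$ minimises $F(\lambda,\cdot)$ on a fixed small interval $[0,s_0]$, on which this function is strictly convex.

For $\lambda>\lambda_c$ we have $F_1(\lambda)<0$, and the unique minimum point is the positive root $s(\lambda)$ of $\partial_sF=0$. The implicit function theorem gives c) with $v_\lambda^*=v(\lambda,\sqrt{s(\lambda)})$ and
\[ k_1=-\frac{\dot F_1(\lambda_c)}{2F_2(\lambda_c)},\qquad k_2=\frac{\dot F_1(\lambda_c)^2}{4F_2(\lambda_c)} .\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:coupled}]
\step{1: Large misfit}
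There is $\bar\lambda$ such that no minimiser is radial if $\lambda\ge\bar\lambda$, $|c|\le1$ and $\mu\in[\frac12,1]$. Suppose otherwise, and take radial minimisers $v_j$ with $\lambda_j\to\infty$, $|c_j|\le1$ and $\mu_j\to\mu$. The cylinder $\frac12\lambda_j(2-\mu_j)x_1^2$ has energy $\frac12\lambda_j^2\mu_j(2-\mu_j)$. Hence $v_j/\lambda_j$ is bounded in $V$, and $N(v_j/\lambda_j)\to0$ in $W^{-2,2}$. A weak limit is radial with $N=0$, so it vanishes in $V$ by \eqref{eq:radial-forms}. By lower semicontinuity,
\[ 2-\mu=\cB(\tfrac12|x|^2)\le\tfrac12\mu(2-\mu), \]
which is false.

\step{2: Bounded misfit}
Fix $\mu_0\in[\frac12,1]$ and let $\lambda_c^0$ be its threshold for $c=0$. As in Step 3 above, if $(\lambda_j,\mu_j,c_j)\to(\lambda,\mu_0,0)$, then a subsequence of any corresponding minimisers converges strongly to a minimiser for $(\lambda,\mu_0,0)$.

The functional is analytic in all parameters and invariant under rotations and reflections. So the reduction above can be carried out with $(\mu,c)$ as additional parameters. For some $\delta>0$ and all $(\mu,c)$ near $(\mu_0,0)$, it captures all minimisers with $|\lambda-\lambda_c^0|\le\delta$, and we still have $\partial_s^2F>0$ and $\partial_\lambda\partial_sF<0$. Moreover $v(\lambda,0)$ is a radial critical point, by equivariance. Let $\lambda_c(\mu,c)$ be the unique zero of $\partial_sF(\cdot,0)$ in this interval. Step 3 above then proves all assertions for $|\lambda-\lambda_c^0|\le\delta$.

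For $\lambda\in[0,\lambda_c^0-\delta]$ the minimiser for $(\mu_0,0)$ is unique and non-degenerate. By the implicit function theorem and the convergence of minimisers, uniqueness persists for $(\mu,c)$ near $(\mu_0,0)$. A unique minimiser is radial. For $\lambda\in[\lambda_c^0+\delta,\bar\lambda]$ and $(\mu,c)$ near $(\mu_0,0)$ there is no radial minimiser, since a limit of such minimisers would contradict Theorem \ref{thm:main}b). Finitely many of these neighbourhoods cover $[\frac12,1]\times\{0\}$, which yields $c_0$.
\end{proof}

\section{Inequalities for clamped functions}\label{sec:clamped}

The estimates for $\|\cdot\|_*$ used above rest on three classical one-dimensional inequalities. We include their short proof.

\begin{lemma}\label{lem:1d}
If $Y\in W^{2,2}_0(0,1)$ and $\int|Y''|^2=1$, then
\[ |Y(t)|^2\le\frac{t^3(1-t)^3}3,\qquad\int\frac{|Y'|^2}{t(1-t)}\le\frac16,\qquad\int\frac{|Y|^2}{t^2(1-t)^2}\le\frac1{24} . \]
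\end{lemma}

\begin{proof}
The function $Y''$ is orthogonal to the affine functions, and $Y(t)=\int_0^1(t-s)_+Y''(s)\md s$. The squared $L^2$ distance of $(t-\cdot)_+$ from the affine functions is $\frac13t^3(1-t)^3$. This gives the first bound.

For the others, expand $Y''=\sum_{j\ge2}y_jP_j$ in the orthonormal Legendre polynomials on $(0,1)$. They satisfy
\[ \big(t(1-t)P_j'\big)'=-j(j+1)P_j,\qquad\big(t^2(1-t)^2P_j''\big)''=(j-1)j(j+1)(j+2)P_j . \]
Hence the two integrals are equal to
\[ \sum_{j\ge2}\frac{|y_j|^2}{j(j+1)}\qquad\text{and}\qquad\sum_{j\ge2}\frac{|y_j|^2}{(j-1)j(j+1)(j+2)} .\qedhere \]
\end{proof}

\begin{lemma}\label{lem:dual}
Let $C_0^2=9/2048$.
\begin{enumerate}[a)]
\item For real $\Xi\in C^1([0,1])$,
\[ \|\Xi\re z^2\|_*^2\le\frac1{768}\int t^2(1-t)^2\Xi^2,\qquad\|\Xi'\re z^2\|_*^2\le\frac1{192}\int t(1-t)\Xi^2 . \]
\item Let $w_n\in V$ be of mode $n$, and let $\cB_n=\cB(w_n)$. Then
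\[ \|[w_0,w_2]\|_*\le\frac{C_0}\mu\sqrt{2\cB_0\cB_2},\qquad\|[w_n,w_k]_2\|_*\le\frac{C_0}\mu\sqrt{\cB_n\cB_k}, \]
the latter for $k=n+2\ge3$ and for $n=k=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
To compute the norm of a function of mode $2$, it suffices to test with $\chi=\re(z^2Y(t)/t^2)$, where $Y/t^2$ is smooth and vanishes near $t=1$. Then $Y\in W^{2,2}_0(0,1)$ and
\[ \fint(\Delta\chi)^2=8\int|Y''-Y'/t|^2=8\int|Y''|^2 . \]
Let this quantity be at most $1$.

a) We have $\fint\chi\,\Xi\re z^2=\frac12\int\Xi\re Y$ and $\fint\chi\,\Xi'\re z^2=-\frac12\int\Xi\re Y'$. Both claims follow from the Cauchy--Schwarz inequality and Lemma \ref{lem:1d}.

b) By Lemma \ref{lem:1d},
\[ |\chi|^2\le\frac{|Y|^2}{t^2}\le\frac{t(1-t)^3}{24}\le\frac9{2048}=C_0^2 . \]
Consequently $\|\re(\gamma(t)e^{2i\varphi})\|_*\le\frac12C_0\int|\gamma|$ for every integrable $\gamma$. In the polar frame we have $\nabla^2w_n=\re(H_n(t)e^{in\varphi})$ with complex symmetric matrices $H_n$, where $H_0$ is real. By \eqref{eq:B},
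\[ \int|H_0|^2\le\frac2\mu\cB_0,\qquad\int|H_n|^2\le\frac4\mu\cB_n\quad(n\ge1). \]
The amplitude $|\gamma|$ of $[w_0,w_2]$ is at most $|H_0||H_2|$. In the other cases the amplitude of $[w_n,w_k]_2$ is at most $\frac12|H_n||H_k|$. The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BST} S.~Bartels, B.~Schmidt, and P.~Tscherner. Numerical simulation of a fine-tunable F\"oppl--von K\'arm\'an model for foldable and bilayer plates. arXiv:2502.17185, 2025.

\bibitem{COT} S.~Conti, H.~Olbermann, and I.~Tobasco. Symmetry breaking in indented elastic cones. \emph{Math. Models Methods Appl. Sci.}, 27:291--321, 2017.

\bibitem{dBS1} M.~de Benito Delgado and B.~Schmidt. A hierarchy of multilayered plate models. arXiv:1905.11292, 2019.

\bibitem{dBS2} M.~de Benito Delgado and B.~Schmidt. Energy minimising configurations of pre-strained multilayers. \emph{J. Elasticity}, 140:303--335, 2020. arXiv:1907.00447.

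\bibitem{FinotSuresh} M.~Finot and S.~Suresh. Small and large deformation of thick and thin-film multi-layers: effects of layer geometry, plasticity and compositional gradients. \emph{J. Mech. Phys. Solids}, 44:683--721, 1996.

\bibitem{Freund} L.~B. Freund. Substrate curvature due to thin film mismatch strain in the nonlinear deformation range. \emph{J. Mech. Phys. Solids}, 48:1159--1174, 2000.

\bibitem{FJM} G.~Friesecke, R.~D. James, and S.~M\"uller. A hierarchy of plate models derived from nonlinear elasticity by Gamma-convergence. \emph{Arch. Ration. Mech. Anal.}, 180:183--236, 2006.

\bibitem{Gao} Y.~Gao. On the extreme variational principles for nonlinear elastic plates. \emph{Quart. Appl. Math.}, 48:361--370, 1990.

\bibitem{LMP} M.~Lewicka, L.~Mahadevan, and M.~R. Pakzad. The F\"oppl--von K\'arm\'an equations for plates with incompatible strains. \emph{Proc. R. Soc. A}, 467:402--426, 2011.

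\bibitem{Mansfield} E.~H. Mansfield. Bending, buckling and curling of a heated thin plate. \emph{Proc. R. Soc. Lond. A}, 268:316--327, 1962.

\bibitem{Pezzulla} M.~Pezzulla, G.~P. Smith, P.~Nardinocchi, and D.~P. Holmes. Geometry and mechanics of thin growing bilayers. \emph{Soft Matter}, 12:4435--4442, 2016.

\bibitem{SalamonMasters} N.~J. Salamon and C.~B. Masters. Bifurcation in isotropic thin film/substrate plates. \emph{Int. J. Solids Struct.}, 32:473--481, 1995.

\bibitem{Schmidt} B.~Schmidt. Plate theory for stressed heterogeneous multilayers of finite bending energy. \emph{J. Math. Pures Appl.}, 88:107--122, 2007.

\bibitem{SeffenMcMahon} K.~A. Seffen and R.~A. McMahon. Heating of a uniform wafer disk. \emph{Int. J. Mech. Sci.}, 49:230--238, 2007.

\bibitem{Stoney} G.~G. Stoney. The tension of metallic films deposited by electrolysis. \emph{Proc. R. Soc. Lond. A}, 82:172--175, 1909.

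\bibitem{Timoshenko} S.~Timoshenko. Analysis of bi-metal thermostats. \emph{J. Opt. Soc. Am.}, 11:233--255, 1925.

\end{thebibliography}

\end{document}
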